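\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\cF{\mathcal{F}}
\newcommand\cD{\mathcal{D}}
\newcommand\cC{\mathcal{C}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\BB{\mathbb{B}}
\newcommand\eps{\varepsilon}
\newcommand\Dj{\dot\Delta_j}
\DeclareMathOperator{\dv}{div}

\begin{document}
\begin{frontmatter}
\title{Global analytic solutions to the Korteweg system with zero sound speed:
form-bounded data and the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the compressible Navier--Stokes--Korteweg system in $\R^d$ near a
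density $\rho^*$ with $P'(\rho^*)=0$. For $d\ge3$ and arbitrary viscosity and
capillarity, we construct global analytic solutions from small $L^\infty$
density perturbations and small $BMO^{-1}$ momenta, under a form-boundedness
condition relative to the Laplacian. This covers the hybrid $L^p$--$L^q$ Besov
data of Song and Xu for all $p\le d$ and $q<d$. If $P''(\rho^*)\ne0$, the
resulting decay estimate fails for every other triple $(d,p,q)$, and form
boundedness is necessary in the long-wave limit. In the plane we obtain global
solutions when $P''(\rho^*)=0$, and show that otherwise no perturbation of
nonzero mass decays at the linear rate.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Diffuse interface models describe a liquid and its vapor by a single density,
whose steep gradients are penalized by a capillary stress. The idea goes back to
van der Waals and Korteweg, and the modern form of the equations is due to Dunn
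and Serrin \cite{DS}. For a barotropic fluid in $\R^d$ they are
\begin{equation}\label{NSK}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)
 =\dv\big(2\mu D(u)+\lambda(\dv u)I+\mathcal K\big).
\end{aligned}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $D(u)$ its symmetric gradient, and
\[
\mathcal K=\big(\rho\kappa\Delta\rho+\tfrac12(\kappa+\rho\kappa')|\nabla\rho|^2\big)I
-\kappa\nabla\rho\otimes\nabla\rho .
\]
The viscosities $\mu,\lambda$ and the capillarity $\kappa$ depend on $\rho$. We
consider the Cauchy problem near a rest state $(\rho^*,0)$ with $\rho^*>0$.

When $P'(\rho^*)>0$, small global solutions were found by Hattori and Li
\cite{HL} in Sobolev spaces and by Danchin and Desjardins \cite{DD} in critical
Besov spaces. Charve, Danchin and Xu \cite{CDX} proved their analyticity. For
$\mu\propto\rho$ and $\kappa\propto1/\rho$, Haspot \cite{Ha} obtained local
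solutions with bounded density and momentum in $bmo^{-1}$. Large data have also
been treated for special coefficients, see for instance \cite{GHMZ}.

The pressure of a fluid that changes phase is not monotone, and $P'(\rho^*)=0$ at
the edge of the spinodal region. In this case global solutions were constructed
by Chikami and Kobayashi \cite{CK}, Zhang \cite{Zh}, Kobayashi and Tsuda
\cite{KTs}, and Kobayashi and Murata \cite{KM}. Song and Xu \cite{SX} allowed
data with high frequencies in $L^p$ and low frequencies in $L^q$. With
$\bar\nu,\bar\kappa$ as in $(H_2)$ below, they proved global existence when
$\bar\nu^2\ge4\bar\kappa$ and
\begin{equation}\label{SXrange}
d\ge3,\qquad 1\le q\le p\le 2q,\qquad p<d,\qquad \frac1q<\frac1p+\frac2d ,
\end{equation}
and Gevrey analyticity when also $q\neq1$. Decay rates were derived in
\cite{SX2}. More recently, Kobayashi and Nakasato \cite{KN} treated all constant
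coefficients in Fourier--Besov spaces with $p=q<d$. In all these works $d\ge3$
and the initial density is continuous.

This leaves two questions: \emph{which class of data is the natural one at zero
sound speed, and which restrictions on $d,p,q$ are really needed?} We show that
the relevant quantity is the form bound of the data, regarded as potentials for
the Laplacian. The answer in the Besov scale is then $d\ge3$, $p\le d$, $q<d$.

\subsection{Momentum formulation and main results}

We assume throughout:
\begin{itemize}
\item[$(H_1)$] $P'(\rho^*)=0$;
\item[$(H_2)$] $\mu,\lambda,\kappa,P$ are real analytic near $\rho^*$, and the numbers
$\bar\mu=\mu(\rho^*)/\rho^*$, $\bar\nu=(2\mu+\lambda)(\rho^*)/\rho^*$,
$\bar\kappa=\rho^*\kappa(\rho^*)$ are positive.
\end{itemize}
Put $a=\rho/\rho^*-1$, $m=\rho u/\rho^*$, and
\[
v=(a,m),\qquad U=(\nabla a,m),\qquad V=(a,U).
\]
Every term of the viscous and capillary stresses has the form
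$f(a)\partial_iU_k$ or $f(a)\partial_ia\,U_k$. Since
$(f(a)-f(0))\partial_iU_k=\partial_i\big((f(a)-f(0))U_k\big)-f'(a)\partial_ia\,U_k$,
system \eqref{NSK} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_ta+\dv m=0,\\
&\partial_tm-\bar\mu\Delta m-(\bar\nu-\bar\mu)\nabla\dv m-\bar\kappa\nabla\Delta a=\dv(F+\dv H),\\
&(a,m)|_{t=0}=(a_0,m_0),
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{FH}
F=-\Pi(a)I-\frac{m\otimes m}{1+a}+f_1(a)[\nabla a,U],\qquad H=a\,f_2(a)[U].
\end{equation}
The bilinear map $f_1(a)$ and the linear map $f_2(a)$ are analytic in $a$, and
$\Pi(a)=\big(P(\rho^*(1+a))-P(\rho^*)\big)/\rho^*=O(a^2)$. All data are real.

\begin{defn}
The \emph{form bound} of a distribution $w$ is
\[
\|w\|_\cF=\sup\big\{|\langle w,h^2\rangle|:\ h\in C_c^\infty(\R^d;\R),\ \|\nabla h\|_{L^2}\le1\big\},
\]
taken entrywise for tensors. For data with $m_0=\dv\Phi_0$ we set $w_0=(a_0,\Phi_0)$ and
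\[
\|w_0\|_\cD=\|a_0\|_{L^\infty}+\|\Phi_0\|_{BMO}+\|w_0\|_\cF+\big\||w_0|^2\big\|_\cF^{1/2}.
\]
\end{defn}

\begin{defn}
Let $Q(x,r)=(0,r^2)\times B(x,r)$, and let $[\,\cdot\,]_{1/2}$ be the H\"older
seminorm of order $1/2$ in $x$. For a function $W(t,x)$ write
\begin{gather*}
|W|_t=\|W(t)\|_{L^\infty}+t^{1/4}[W(t)]_{1/2},\qquad
W^\sharp(x)=\int_0^\infty\!\!\int_{B(x,1)}|W|\,dy\,dt,\\
\|W\|_\cC^2=\sup_{x,\ 0<r\le1}r^{-d}\iint_{Q(x,r)}|W|^2 .
\end{gather*}
The solution space $X$ is defined by the norm
\begin{gather*}
\|v\|_X=\|v\|_{X_0}+\big\|(|V|^2)^\sharp\big\|_\cF^{1/2},\\
\|v\|_{X_0}=\sup_{t>0}(1+t)\big(\|a(t)\|_{L^\infty}+\sqrt t\,|U|_t\big)+\|U\|_\cC .
\end{gather*}
\end{defn}

Our main result is the following.

\begin{thm}\label{T1}
Let $d\ge3$ and $R>0$. There are $\eta,C>0$ such that, if $\|w_0\|_\cD\le\eta$,
then \eqref{sys}--\eqref{FH} has a global solution with
$\|v\|_X\le C\|w_0\|_\cD$. It is the only distributional solution with
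$\|v\|_X\le C\eta$. For each $t>0$ it extends holomorphically to the tube
$\{|\mathrm{Im}\,x|<R\sqrt t\}$, where
\[
|a|+\sqrt t\,|U|\le C(1+t)^{-1}\|w_0\|_\cD .
\]
\end{thm}

The next theorem concerns the hybrid Besov norm $\BB^{p,q}$ and the solution space
$E^{p,q}$ of \cite{SX}, which are recalled in Section \ref{sB}. The multiplier
$\Lambda_1$ has symbol $|\xi_1|+\dots+|\xi_d|$.

\begin{thm}\label{T2}
\begin{itemize}
\item[(i)] Let $d\ge3$, $1\le p\le d$ and $1\le q<d$. Then $\Phi_0$ can be chosen so that
$\|w_0\|_\cD\le C\|(\nabla a_0,m_0)\|_{\BB^{p,q}}$. Hence Theorem \ref{T1}
applies to small data in $\BB^{p,q}$.
\item[(ii)] Assume \eqref{SXrange} and let $c_0>0$. For sufficiently small data in
$\BB^{p,q}$ this solution satisfies
\[
\|v\|_{E^{p,q}}+\|e^{\sqrt{c_0t}\Lambda_1}v\|_{E^{p,q}}\le C\|(\nabla a_0,m_0)\|_{\BB^{p,q}} .
\]
\end{itemize}
\end{thm}

\begin{rem}
Part (ii) gives the conclusions of \cite[Theorem 1.1]{SX} without the conditions
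$\bar\nu^2\ge4\bar\kappa$ and $q\ne1$. Part (i) also covers the data of
\cite{KN}, which belong to $\BB^{r,r}$ with $r=\max(p,2)$. Theorem \ref{T1} goes
well beyond these classes. It applies to every small
$w_0\in L^\infty\cap L^{d/2,\infty}$, for example to a density with a small jump
across a sphere.
\end{rem}

We turn to optimality. A solution is called \emph{smooth} if it belongs to
$C^1([0,\infty);H^s)$ for every $s$. The solutions of Theorem \ref{T1} satisfy
\begin{equation}\label{decay}
t\|a(t)\|_{L^\infty}+t^{3/2}\|U(t)\|_{L^\infty}\le K\qquad\text{for all }t>0,
\end{equation}
with $K=C\eta$. By Bernstein's inequalities, a bound on
$e^{\sqrt{c_0t}\Lambda_1}v$ in any $E^{p,q}$ implies \eqref{decay} as well.

\begin{thm}\label{T3}
Let $d\ge1$ and $P''(\rho^*)\ne0$.
\begin{itemize}
\item[(i)] Let $1\le p,q\le\infty$, and suppose that $d\le2$, or $p>d$, or $q\ge d$.
For all $\eta,K>0$ there are Schwartz data with
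$\|(\nabla a_0,m_0)\|_{\BB^{p,q}}\le\eta$ for which no global smooth solution
satisfies \eqref{decay}.
\item[(ii)] There is a constant $C^*$ with the following property. Let
$b,\varphi\in\cS$ and $K>0$. Suppose that for all small $\eps>0$ both data
$\pm\big(\eps^2b(\eps x),\nabla[\eps^2\varphi(\eps x)]\big)$ have global smooth
solutions satisfying \eqref{decay}. Then $\|(b,\varphi)\|_\cF\le C^*$.
\end{itemize}
\end{thm}

For $d\ge3$, the $\cD$-norm of the data in (ii) tends to a quantity comparable to
$\|(b,\varphi)\|_\cF$ as $\eps\to0$. So for long waves the sufficient and the
necessary conditions differ only by a constant factor. In the plane the outcome
depends on $P''(\rho^*)$.

\begin{thm}\label{T4}
Let $d=2$.
\begin{itemize}
\item[(i)] If $P''(\rho^*)=0$, then Theorem \ref{T1} holds with the norms
\[
\|w_0\|_\cD=\|w_0\|_{L^1\cap L^\infty},\qquad
\|v\|_X=\|v\|_{X_0}+\|a\|_{L^\infty_tL^1}+\|U\|_{L^2(\R_+\times\R^2)}.
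\]
\item[(ii)] If $P''(\rho^*)\ne0$, there is $\delta>0$ with the following property.
If a global smooth solution with Schwartz data satisfies $|a|\le\delta$ and
$U\in L^2(\R_+\times\R^2)$, then $\int a_0\,dx=0$.
\end{itemize}
\end{thm}

\begin{rem}
For $w_0\in\cS(\R^2)$ the linearized solution satisfies $\|U(t)\|_{L^2}=O(1/t)$,
so the obstruction in Theorem \ref{T4}(ii) is nonlinear. Theorems \ref{T3} and
\ref{T4}(ii) exclude decay of smooth solutions. They do not assert blow-up, and
we do not know whether these solutions must leave a fixed $L^\infty$ neighborhood
of $\rho^*$. No optimality is claimed when $P''(\rho^*)=0$.
\end{rem}

\subsection{Motivation and strategy}

At low frequencies the pressure is the dominant nonlinearity, and \eqref{sys}
reduces formally to
\[
\partial_t^2a-\bar\nu\Delta\partial_ta+\bar\kappa\Delta^2a=\tfrac12\rho^*P''(\rho^*)\,\Delta(a^2).
\]
Let $f(x)=\int_0^\infty a^2dt$. By Minkowski's inequality in time, the part of $a$
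generated by the right-hand side has $L^2_t$ norm at most $CI_1f(x)$, where $I_1$
is the Riesz potential. The iteration is thus governed by the map
$f\mapsto(I_1f)^2$. By a theorem of Maz'ya and Verbitsky \cite{MV1}, this map
preserves form boundedness. The same mechanism was used for Riccati equations in
\cite{HMV} and for quadratic parabolic equations in \cite{LR}. At scales below
$1$ we use instead the Carleson norm of Koch and Tataru \cite{KT}, together with a
H\"older norm for the quasilinear terms, in the spirit of Koch and Lamm \cite{KL}.
Analyticity comes from a version of Angenent's parameter trick \cite{An,KL}: we
solve for $v(t,x+z\sqrt t)$ with $z$ complex.

The negative results are of Fujita type \cite{Fu,BP} and use the sign of $\Pi$.
There is no comparison principle here. We test the momentum equation against
$\nabla\Delta^{-1}\psi$, where $\psi$ solves a \emph{forward} heat equation with
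datum $h^2$. All linear terms then combine into a multiple of $\int a\Delta\psi$.
The pressure absorbs this term, up to the Fisher information $4\|\nabla h\|_{L^2}^2$
of $h^2$. The example for $p>d$ uses a high-to-low frequency interaction, as in
Bourgain and Pavlovi\'c \cite{BoP}.

Section 2 collects the function spaces and kernel bounds. Section 3 contains the
existence and analyticity results, and Section 4 the negative ones. Two $L^2$
estimates are proved in the Appendix.

\section{Function spaces and the linearized system}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and $L^r_{t,x}$ for
$L^r(\R_+\times\R^d)$. Constants may depend on $d$, $R$, the exponents and the
coefficients of \eqref{NSK}.

\subsection{Form bounds}

\begin{lem}\label{LF}
Let $d\ge3$, and let $f,g\ge0$ be locally integrable.
\begin{itemize}
\item[(i)] We have $\|k*f\|_\cF\le\|k\|_1\|f\|_\cF$,
$\int_{B(x,r)}f\lesssim r^{d-2}\|f\|_\cF$ and
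$\|f\|_\cF\lesssim\|f\|_{L^{d/2,\infty}}$. For a vector field $\Gamma$,
$\|\dv\Gamma\|_\cF\le2\||\Gamma|^2\|_\cF^{1/2}$.
\item[(ii)] Every distribution $w$ with $\|w\|_\cF<\infty$ can be written as $w=\dv\Gamma$ with
$\||\Gamma|^2\|_\cF\lesssim\|w\|_\cF^2$.
\item[(iii)] With $I_1f=|x|^{1-d}*f$, we have $\|(I_1f)^2\|_\cF\lesssim\|f\|_\cF^2$.
\item[(iv)] If $\int g\omega\le C_\omega\int f\omega$ for every $A_1$ weight $\omega$,
with $C_\omega$ depending only on the $A_1$ constant, then $\|g\|_\cF\lesssim\|f\|_\cF$.
\end{itemize}
\end{lem}

The four bounds in (i) follow, respectively, from translation invariance, a
cut-off test function, the embedding $\dot H^1\subset L^{2d/(d-2),2}$, and the
Cauchy--Schwarz inequality. Part (ii) is the main theorem of \cite{MV2}. Parts
(iii) and (iv) are proved in \cite{MV1}, in the equivalent language of capacities.

Let $\phi\in\cS$ have integral zero, and put $\phi_r=r^{-d}\phi(\cdot/r)$. The
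associated square function is bounded on $L^2(\omega)$ for $\omega\in A_1$
\cite{RRT}. So (iv) gives
\begin{equation}\label{sq}
\Big\|\int_0^\infty|\phi_r*w|^2\frac{dr}r\Big\|_\cF\lesssim\big\||w|^2\big\|_\cF .
\end{equation}
We also use the classical bounds \cite[Chapter IV]{St}
\begin{equation}\label{bmo}
\sup_r\|\phi_r*w\|_\infty^2+\sup_{x,r}r^{-d}\int_0^r\!\!\int_{B(x,r)}|\phi_s*w|^2\frac{dy\,ds}s\lesssim\|w\|_{BMO}^2 .
\end{equation}
Both estimates are uniform for $\phi$ in bounded subsets of $\cS$.

\subsection{Hybrid Besov spaces}\label{sB}

The dyadic blocks $\Dj$, the spaces $\dot B^s_{p,r}$ and the Chemin--Lerner spaces
$\widetilde L^\varrho(\dot B^s_{p,r})$ are those of \cite{BCD}. Elements of these
spaces are taken to be the sums of their blocks. For a fixed integer $j_0$,
\[
\|f\|_{\BB^{p,q}}=\sum_{j\ge j_0}2^{j(\frac dp-1)}\|\Dj f\|_p+\sup_{j<j_0}2^{j(\frac dq-3)}\|\Dj f\|_q .
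\]
The norm $\|v\|_{E^{p,q}}$ is the same expression with $\|\Dj f\|_r$, for $r=p,q$,
replaced by $\|\Dj U\|_{L^\infty_tL^r}+4^j\|\Dj U\|_{L^1_tL^r}$.

Assume \eqref{SXrange}. Then $\mathcal B=\dot B^{d/p}_{p,1}$ is an algebra, and it
acts by multiplication on $\dot B^{d/p-2}_{p,\infty}$. The same holds in
Chemin--Lerner spaces, with H\"older's rule for the time exponents \cite{BCD}. By
\cite[Corollary 3.1]{SX},
\begin{equation}\label{prod}
\|fg\|_{\widetilde L^1(\dot B^{d/q-2}_{q,\infty})}\lesssim\|f\|_{\mathcal E}\|g\|_{\mathcal E},\qquad
\mathcal E=\widetilde L^\infty(\dot B^{d/p-2}_{p,\infty})\cap\widetilde L^1(\dot B^{d/p}_{p,\infty}).
\end{equation}

\subsection{The linearized system}

Let $\gamma$ solve $\gamma''+\bar\nu\gamma'+\bar\kappa\gamma=0$ with $\gamma(0)=0$
and $\gamma'(0)=1$. Writing $\tau=t|\xi|^2$, the solution of \eqref{sys} with
$F=H=0$ is
\begin{align*}
\hat a&=(\gamma'+\bar\nu\gamma)(\tau)\,\hat a_0-it\,\frac{\gamma(\tau)}\tau\,\xi\cdot\hat m_0,\\
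\hat m&=-i\bar\kappa\gamma(\tau)\,\xi\hat a_0+e^{-\bar\mu\tau}\hat m_0
+t\,\frac{\gamma'(\tau)-e^{-\bar\mu\tau}}\tau\,\xi(\xi\cdot\hat m_0).
\end{align*}
The functions of $\tau$ appearing here are entire. They decay exponentially on
$[0,\infty)$, with all their derivatives, whatever the sign of
$\bar\nu^2-4\bar\kappa$.

Call a symbol $\sigma$ \emph{Gaussian} if
$|\partial^\alpha\sigma(\xi)|\le C_\alpha e^{-c|\xi|^2}$ for all $\alpha$. We
denote by $K_j(t)$ any matrix of finite sums of multipliers
$\xi^\alpha\sigma(\sqrt t\,\xi)$ with $|\alpha|=j$ and $\sigma$ Gaussian. For
$z\in\mathbb C^d$ with $|z|<R$, and $0\le s<t$, put
\[
K_j^z(t,s)=e^{i(\sqrt t-\sqrt s)z\cdot D}K_j(t-s),\qquad D=-i\nabla .
\]
By the formulas above, Duhamel's formula for \eqref{sys} is the case $z=0$ of
\begin{equation}\label{duh}
\begin{aligned}
a(t)&=K_0^z(t,0)w_0+\int_0^t\big(K_0^z(t,s)F(s)+K_1^z(t,s)H(s)\big)ds,\\
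U(t)&=K_1^z(t,0)w_0+\int_0^t\big(K_1^z(t,s)F(s)+K_2^z(t,s)H(s)\big)ds.
\end{aligned}
\end{equation}
The part of $K_0^z$ that acts on $\Phi_0$ has a symbol vanishing at $\xi=0$. We
abbreviate \eqref{duh} as $v=v_L^z+\cT^z(F,H)$.

Since $\sqrt t-\sqrt s\le\sqrt{t-s}$, the exponential factor changes $\sigma$ into
another Gaussian symbol, uniformly in $t,s,z$. Put
$\Theta_\tau(x)=\tau^{-d/2}(1+|x|/\sqrt\tau)^{-d-3}$. With $\tau=t-s$, the symbols
and kernels therefore satisfy
\begin{equation}\label{ker}
|\widehat{K_j^z}(t,s,\xi)|\lesssim|\xi|^je^{-c\tau|\xi|^2},\qquad
|\nabla^lK_j^z(t,s,x)|\lesssim\tau^{-\frac{j+l}2}\Theta_\tau(x).
\end{equation}
In particular $|K_j^z|\lesssim(\sqrt\tau+|x|)^{-d-j}$ for $j\le2$. For $j\ge1$ the
kernels have integral zero. For $s\le t/2$, differentiation in $s$ produces at
most a factor $(st)^{-1/2}$, so
\begin{equation}\label{kerdiff}
|K_1^z(t,s,x)-K_1^z(t,0,x)|\lesssim s^{1/2}t^{-1}\Theta_t(x).
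\end{equation}

\section{Global well-posedness and Gevrey analyticity}

In this section functions may be complex valued, and all estimates are uniform in
$|z|<R$.

\subsection{Linear estimates}

\begin{prop}\label{P1}
For $d\ge3$ we have $\|v_L^z\|_X\lesssim\|w_0\|_\cD$.
\end{prop}

\begin{proof}
Normalize $\|w_0\|_\cD=1$. The kernel of $K_j^z(t,0)$ is $t^{-j/2}\phi_{\sqrt t}$,
with $\phi$ in a bounded subset of $\cS$. This $\phi$ has integral zero, except in
the part of $K_0^z$ that acts on $a_0\in L^\infty$. So \eqref{bmo} bounds
$\|U\|_\cC$, and gives
\[
\|a\|_\infty+\sqrt t\,\|U\|_\infty+t\|\nabla U\|_\infty\lesssim1 .
\]
By Lemma \ref{LF}, $w_0=\dv\Gamma$ with $\||\Gamma|^2\|_\cF\lesssim1$, and hence
$\int_{B(x,r)}|\Gamma|\lesssim r^{d-1}$. Now $a=K_1^z(t,0)\Gamma$ and
$U=K_2^z(t,0)\Gamma$, while $\Theta_t*|\Gamma|\lesssim t^{-1/2}$. So the last
display also holds with $1/t$ on the right. The H\"older seminorm follows by
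interpolation. Finally, $V=K_1^z(t,0)(\Gamma,w_0)$. Thus $\int_0^\infty|V|^2dt$ is
form bounded by \eqref{sq}, and so is its convolution $(|V|^2)^\sharp$ with
$1_{B(0,1)}$.
\end{proof}

We measure the source terms by
\begin{align*}
\|(F,H)\|_{Y_0}={}&\sup_t\,(1+t)\big(t\|F(t)\|_\infty+\sqrt t\,|H|_t\big)+\|H\|_\cC\\
&+\sup_{x,\ r>0}\frac{1+r^2}{r^d}\iint_{Q(x,r)}\big(|F|+r^{-1}|H|\big),\\
\|(F,H)\|_Y={}&\|(F,H)\|_{Y_0}+\|F^\sharp+H^\sharp\|_\cF+\|(|H|^2)^\sharp\|_\cF^{1/2}.
\end{align*}

\begin{prop}\label{P2}
For $d\ge2$ we have $\|\cT^z(F,H)\|_{X_0}\lesssim\|(F,H)\|_{Y_0}$.
\end{prop}

\begin{proof}
Normalize $\|(F,H)\|_{Y_0}=1$.

\emph{Step 1: times $s\le t/2$.} Covering $\R^d$ by balls of radius $\sqrt t$, we get
\[
\int_0^{t/2}\Theta_{t-s}*\big(|F|+t^{-1/2}|H|\big)(s)\,ds\lesssim(1+t)^{-1}.
\]
By \eqref{ker}, these times contribute $O((1+t)^{-1})$ to each of $a$,
$\sqrt t\,U$ and $t\nabla U$.

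\emph{Step 2: times $s\ge t/2$.} Let $\tau=t-s$. The integrand for $a$ is
$O\big((t^{-1}+(\tau t)^{-1/2})(1+t)^{-1}\big)$, which suffices. Since $K_2^z$ has
integral zero, $\|\nabla^lK_2^zH\|_\infty\lesssim\tau^{-3/4-l/2}[H]_{1/2}$. Hence
\[
\|\nabla^l(K_1^zF+K_2^zH)\|_\infty\lesssim\tau^{-3/4-l/2}\,t^{-3/4}(1+t)^{-1},\qquad l=0,1.
\]
The case $l=0$ bounds $\|U\|_\infty$. The two cases together bound $[U]_{1/2}$,
because $\int_0^\infty\min(\tau^{-3/4},|y|\tau^{-5/4})\,d\tau\lesssim|y|^{1/2}$.

\emph{Step 3: the Carleson norm.} Fix $x_0$ and $r\le1$. Only times $s<r^2$ affect
$U$ on $Q(x_0,r)$. By Lemma \ref{LA}, the part of $(F,H)$ supported in
$(0,r^2)\times B(x_0,2r)$ contributes $O(r^d)$ to $\iint|U|^2$. For the rest we use
$|K_j^z(x)|\lesssim|x|^{-d-j}$ and sum over a lattice of balls of radius $r$. This
gives a contribution $O(1/r)$ to $U$ at each point of $Q(x_0,r)$.
\end{proof}

\begin{prop}\label{P3}
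For $d\ge3$ we have $\|\cT^z(F,H)\|_X\lesssim\|(F,H)\|_Y$.
\end{prop}

\begin{proof}
Normalize $\|(F,H)\|_Y=1$ and put $f=F^\sharp+H^\sharp$. Fix $x_0$ and write
$V=V'+V''$, where $V'$ is generated by $(F,H)1_{B(x_0,3)}$.

For $x\in B(x_0,1)$ and $|y-x_0|\ge3$, all the kernels in \eqref{duh} are
$O\big((\sqrt{t-s}+|x_0-y|)^{-d}\big)$. The norm of this function in $L^2_t$ is
$O(|x_0-y|^{1-d})$. By Minkowski's inequality,
\[
\|V''(\cdot,x)\|_{L^2_t}\lesssim\int_{|y-x_0|\ge3}|x_0-y|^{1-d}\int_0^\infty(|F|+|H|)\,ds\,dy\lesssim I_1f(x_0).
\]

Next, $|a'|\lesssim1$, because the bound for $a$ in Proposition \ref{P2} used only
$|F|$ and $|H|$. Also $(\sqrt\tau+|x|)^{-d-j}$ is integrable on
$\R_+\times B(0,4)$ for $j=0,1$. Therefore
\[
\int_0^\infty\!\!\int_{B(x_0,1)}|a'|^2\lesssim\int_0^\infty\!\!\int_{B(x_0,1)}|a'|
\lesssim\int_0^\infty\!\!\int_{B(x_0,3)}(|F|+|H|).
\]
Lemma \ref{LA} gives
$\|U'\|_{L^2_{t,x}}^2\lesssim\int_0^\infty\int_{B(x_0,3)}(|F|+|H|^2)$. Altogether,
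\[
(|V|^2)^\sharp\lesssim1_{B(0,4)}*\big(f+(|H|^2)^\sharp\big)+(I_1f)^2 .
\]
The right-hand side has form bound $O(1)$ by Lemma \ref{LF}(i) and (iii).
\end{proof}

\subsection{Global well-posedness and analyticity}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the nonlinear estimate.} Let $\mathcal N(v)=(F,H)$ be given by
\eqref{FH}. The entries of $F$ are series in the monomials $a^nV_iV_k$, and those
of $H$ are series in $a^{n+1}U_k$. The coefficients grow at most geometrically in $n$.

Each monomial has $Y$-norm at most $C^{n+1}\|v\|_X^{n+2}$. Indeed, $|\cdot|_t$ is
submultiplicative, and
\[
|a|_t\lesssim\|a\|_\infty+\sqrt t\,\|\nabla a\|_\infty\lesssim(1+t)^{-1}\|v\|_X .
\]
Together with the bound on $\|U\|_\cC$, this controls the first line of the
$Y_0$-norm, and the second line for $r\le1$. The form bounds follow from that of
$(|V|^2)^\sharp$. For $r\ge1$ the second line follows from Lemma \ref{LF}(i), since
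$\int_0^\infty\int_{B(x,r)}|W|\lesssim\int_{B(x,2r)}W^\sharp$. These estimates are
multilinear. So on a small ball of $X$,
\begin{equation}\label{lip}
\|\mathcal N(v)-\mathcal N(v')\|_Y\lesssim(\|v\|_X+\|v'\|_X)\|v-v'\|_X,\qquad\mathcal N(0)=0 .
\end{equation}

\emph{Step 2: the fixed point.} By Propositions \ref{P1} and \ref{P3} and by
\eqref{lip}, the map $v\mapsto v_L^z+\cT^z\mathcal N(v)$ is a contraction of the
ball of radius $C\eta$ in $X$, for small $\eta$. Its fixed point $v^z$ satisfies
$\|v^z\|_X\le C\|w_0\|_\cD$. The Picard iterates $v_n^z$, started from $0$,
converge to it uniformly in $z$.

The function $v=v^0$ is real and solves \eqref{sys}. Conversely, a small
distributional solution in $X$ satisfies \eqref{duh} with $z=0$. To see this, test
it against solutions of the adjoint linear system, whose flow preserves $\cS$.
This proves uniqueness.

\emph{Step 3: analyticity.} By induction and Morera's theorem, $V_n^z(t,x)$ is
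holomorphic in $z$ for each $(t,x)$. Hence so is $V^z(t,x)$. For real $z$ the
operator $e^{irz\cdot D}$ is translation by $rz$, and translations commute with
$\mathcal N$. By induction, $v_n^z(t,x)=v_n^0(t,x+z\sqrt t)$ for real $z$. So
$z\mapsto v^z(t,x)$ is a holomorphic extension of $z\mapsto v(t,x+z\sqrt t)$ to
$|z|<R$. The extensions around different points $x$ agree on overlaps. The bound
on the tube follows from the bound on $\|v^z\|_{X_0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}(i)]
The linear part is bounded in the new norm. This follows from
$\|\nabla^lK_j^z(t,0)w_0\|_\infty\lesssim t^{-(j+l)/2}(1+t)^{-1}\|w_0\|_{L^1\cap L^\infty}$,
from \eqref{bmo}, and from Young's inequality and Plancherel's theorem. We use the
source norm
\[
\|(F,H)\|_Y=\|(F,H)\|_{Y_0}+\|F\|_{L^1_{t,x}}+\|H\|_{L^2_{t,x}}+\sup_t\sqrt t\,\|H(t)\|_1 .
\]
Then $\cT^z:Y\to X$ is bounded, by Proposition \ref{P2}, Lemma \ref{LA}, and
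\[
\|a(t)\|_1\lesssim\int_0^t\big(\|F(s)\|_1+(t-s)^{-1/2}\|H(s)\|_1\big)ds .
\]
Now $\Pi(a)=O(a^3)$, so for small $v$,
\begin{gather*}
\|F\|_{L^1_{t,x}}\lesssim\|U\|_{L^2_{t,x}}^2+\|a\|_{L^\infty_tL^1}\|a\|_{L^2_tL^\infty}^2\lesssim\|v\|_X^2,\\
\|H\|_{L^2_{t,x}}+(1+t)\sqrt t\,\|H(t)\|_1\lesssim\|v\|_X^2 .
\end{gather*}
In particular $F,H\in L^1_{t,x}$. As $d=2$, this controls the second line of the
$Y_0$-norm for $r\ge1$. The other terms are estimated as before, and the bounds are
again multilinear. So \eqref{lip} holds, and Steps 2 and 3 apply unchanged.
\end{proof}

\subsection{Besov data and Gevrey estimates}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) Normalize the Besov norm to $1$. Put $\Phi_0=\sum_j\nabla\Delta^{-1}\Dj m_0$
and $\Gamma_j=\nabla\Delta^{-1}\Dj w_0$. We have
\[
\sum_{j\ge j_0}2^{jd/p}\|\Dj w_0\|_p\lesssim1,\qquad
\|\Dj w_0\|_q\lesssim2^{j(2-d/q)}\quad(j<j_0).
\]
Since $p,q\le d$, Bernstein's inequalities give $w_0\in L^\infty\cap L^d$ and
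$\sum_{j\ge j_0}\Gamma_j\in L^d$. For $J<j_0$ they give, because $q<d$,
\[
\Big\|\sum_{j\le J}\Gamma_j\Big\|_\infty\lesssim2^J,\qquad
\Big\|\sum_{J<j<j_0}\Gamma_j\Big\|_q\lesssim2^{J(1-d/q)} .
\]
By Chebyshev's inequality, $|\sum_{j<j_0}\Gamma_j|$ exceeds $C2^J$ only on a set of
measure $O(2^{-Jd})$. So $\Gamma=\sum_j\Gamma_j\in L^{d,\infty}$ and
$w_0=\dv\Gamma$. Lemma \ref{LF}(i) now gives $\|w_0\|_\cD\lesssim1$.

(ii) Take $R=3\sqrt{c_0d}$. Since the symbols are Gaussian, for $1\le r\le\infty$,
\[
\|\Dj K_k^z(t,s)f\|_r\lesssim2^{jk}e^{-c4^j(t-s)}\|\Dj f\|_r .
\]
Inserting this in \eqref{duh} yields
\begin{multline*}
\|v_L^z+\cT^z(F,H)\|_{E^{p,q}}\lesssim\|(\nabla a_0,m_0)\|_{\BB^{p,q}}\\
+\|(F,\nabla H)\|_{L^1(\mathcal B)}+\|(F,H)\|_{\widetilde L^1(\dot B^{d/q-2}_{q,\infty})}.
\end{multline*}
By Bernstein's inequalities and interpolation, $\|v\|_{E^{p,q}}$ controls $a$ in
$\widetilde L^\infty(\mathcal B)$, $\nabla U$ in $L^1(\mathcal B)$, and $V$ in
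$\mathcal E\cap\widetilde L^2(\mathcal B)$. The algebra property then bounds
$(F,\nabla H)$ in $L^1(\mathcal B)$.

Multiplication by $a\in\widetilde L^\infty(\mathcal B)\cap\widetilde L^2(\mathcal B)$
is bounded on $\mathcal E\cap\widetilde L^2(\mathcal B)$. This follows from the
product laws of Section \ref{sB}, where the $\widetilde L^1$ part of $\mathcal E$ is
controlled by the two $\widetilde L^2(\mathcal B)$ norms. So \eqref{prod} bounds
each monomial $(a^nV_i)V_k$ in $\widetilde L^1(\dot B^{d/q-2}_{q,\infty})$ by
$C^{n+1}\|v\|_{E^{p,q}}^{n+2}$. Hence, for small data, the iterates $v_n^z$ also
converge in $E^{p,q}$, and
\begin{equation}\label{Ez}
\sup_{|z|<R}\|v^z\|_{E^{p,q}}\lesssim\|(\nabla a_0,m_0)\|_{\BB^{p,q}} .
\end{equation}

By analytic continuation from real $z$, we have
$\Dj v^z(t)=e^{i\sqrt tz\cdot D}\Dj v(t)$. For $r=\sqrt{c_0t}$, write
\[
e^{r\Lambda_1}=M_r\sum_{\sigma\in\{\pm1\}^d}e^{2r\sigma\cdot D},\qquad
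M_r(\xi)=\prod_{k=1}^d\frac{e^{r|\xi_k|}}{2\cosh(2r\xi_k)} .
\]
The function $e^{|s|}/\cosh2s$ lies in $H^1(\R)$, so it is the Fourier transform
of an integrable function. By scaling, $M_r$ is bounded on every Lebesgue space,
including $L^1$, uniformly in $r$. The Gevrey bound follows from \eqref{Ez} with
$z=-2i\sqrt{c_0}\,\sigma$.
\end{proof}

\section{Optimality}

In this section $P''(\rho^*)\ne0$, and $\varsigma$ denotes its sign. Fix small
$\delta>0$ and $c_1>0$ such that
\begin{equation}\label{sign}
c_1a^2\le\varsigma\Pi(a)\le4c_1a^2\qquad\text{for }|a|\le\delta .
\end{equation}

\subsection{A test function identity}

For a real nonzero $h\in C_c^\infty$ and for $\theta,\ell>0$, put
\[
\psi(t)=e^{\theta t\Delta}(h^2),\qquad\psi_\ell=e^{\ell\Delta}\psi,\qquad
\zeta=-\int_0^\ell e^{s\Delta}\psi\,ds .
\]
Then $\zeta(t)\in\cS$, $\partial_t\zeta=\theta\Delta\zeta$ and
$\Delta\zeta=\psi-\psi_\ell$. For a smooth solution of \eqref{sys}, integration by
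parts gives
\begin{align*}
\frac d{dt}\int m\cdot\nabla\zeta&=(\theta+\bar\nu)\int m\cdot\nabla\Delta\zeta
-\int\big(\bar\kappa a\Delta^2\zeta+F:\nabla^2\zeta-H:\nabla^3\zeta\big),\\
\frac d{dt}\int a\Delta\zeta&=\int m\cdot\nabla\Delta\zeta+\theta\int a\Delta^2\zeta .
\end{align*}
Set $Z=\int\big(m\cdot\nabla\zeta-(\theta+\bar\nu)a\Delta\zeta\big)$ and
$\beta=\theta^2+\bar\nu\theta+\bar\kappa$. Then
\begin{equation}\label{Z}
Z'=\int\big(-\beta a\Delta^2\zeta-F:\nabla^2\zeta+H:\nabla^3\zeta\big).
\end{equation}
By Lemma \ref{LB}, we also have
\begin{equation}\label{fisher}
\int_0^\infty\!\!\int\frac{|\Delta\psi|^2}\psi\le C_d\,\theta^{-1}\|\nabla h\|_2^2 .
\end{equation}

\subsection{A necessary condition for long waves}

\begin{prop}\label{P4}
Let $N>0$, and let $b,\varphi,\chi\in\cS$ be real, with $\hat\chi$ compactly
supported and $\chi=0$ if $d\le2$. With
$\nabla^\perp=(-\partial_2,\partial_1,0,\dots,0)$, put
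\[
a_0=\eps^2b(\eps x),\qquad
m_0=\nabla\big[\eps^2\varphi(\eps x)\big]+\frac\eps N\nabla^\perp\big[\chi(\eps x)\sin Nx_1\big].
\]
Suppose that, for some $K$ and a sequence $\eps\to0$, these data have global smooth
solutions satisfying \eqref{decay}. Then for all $\theta>0$ and real $h\in C_c^\infty$,
\begin{equation}\label{nec}
\frac\varsigma{4\bar\mu N^2}\int\chi^2\,\partial_2^2\Delta^{-1}(h^2)
-\varsigma\int\big(\varphi+(\theta+\bar\nu)b\big)h^2\le C_\theta\|\nabla h\|_2^2 .
\end{equation}
The constant $C_\theta=C_d\beta^2/(4c_1\theta)$ does not depend on $K,b,\varphi,\chi,N$.
\end{prop}

\begin{proof}
Implicit constants below may depend on $K,b,\varphi,\chi,N,h,\theta$, but not on $\eps$.

\emph{Step 1: uniform bounds.} Let $V_L$ be the linear solution. Put
\[
U_*=(0,m_*),\qquad m_*=\eps\,e^{-\bar\mu N^2t}\chi(\eps x)\cos(Nx_1)\,e_2 .
\]
The solenoidal part of $m_0$ evolves by $e^{\bar\mu t\Delta}$, and
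$|\xi|^2=N^2+O(\eps)$ on its spectrum. Hence
\begin{equation}\label{VL}
\|U_L-U_*\|_\infty\lesssim\eps^2,\qquad
\|V_L(t)\|_2\lesssim\eps^{-d/2}\big(\eps^2+\eps e^{-ct}\big).
\end{equation}
By \eqref{duh} and \eqref{ker},
\begin{equation}\label{four}
|\hat V-\hat V_L|(t,\xi)\lesssim\int_0^t(1+|\xi|^2)e^{-c(t-s)|\xi|^2}\big(|\hat F|+|\hat H|\big)(s,\xi)\,ds .
\end{equation}

For $T\le\eps^{-2}$ define $A_r(W)=\int\|\hat W(\cdot,\xi)\|_{L^r(0,T)}\,d\xi$.
These norms obey H\"older's rule for products, and
$A_2(V_L)+A_\infty(V_L)\lesssim\eps$. The function $y(T)=A_\infty(V-V_L)$ is
continuous and vanishes at $T=0$. As long as $y\le\eps$, the series for $F$ and $H$
converge in these norms, and \eqref{four} gives
\[
y\lesssim A_1(F,H)+A_\infty(F,H)\lesssim A_2(V)^2+A_\infty(V)^2\lesssim\eps^2+Ty^2 .
\]
By continuity, $y\lesssim\eps^2$ up to time $T=t_0\eps^{-2}$, with $t_0>0$
independent of $\eps$. Using \eqref{decay} for later times, we obtain
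\begin{equation}\label{unif}
\|V\|_{L^\infty_{t,x}}+\|V\|_{L^2_tL^\infty}\lesssim\eps,\qquad
\|U-U_*\|_{L^2_tL^\infty}\lesssim\eps^{5/4}.
\end{equation}
For the second bound, use $\|U-U_*\|_\infty\lesssim\eps^2$ when $t\le\eps^{-3/2}$,
and \eqref{decay} when $t\ge\eps^{-3/2}$.

Next let $\sigma=M\eps^2$ with $M\ge1$. On any finite time interval, \eqref{four},
Young's inequality in time and $|F|+|H|\lesssim|V|^2$ give
\begin{align*}
\|e^{-\sigma t}(V-V_L)\|_{L^2_{t,x}}
&\lesssim\sigma^{-1/2}\|e^{-\sigma t}(F,H)\|_{L^1_tL^2}+\|e^{-\sigma t}(F,H)\|_{L^2_{t,x}}\\
&\lesssim(M^{-1/2}+\eps)\|e^{-\sigma t}V\|_{L^2_{t,x}} .
\end{align*}
Fix $M$ large and absorb the right-hand side. With \eqref{VL}, we get for every $\tau>0$
\begin{equation}\label{L2}
\int_0^{\tau\eps^{-2}}\|a\|_2^2\,dt\le C_\tau\,\eps^{2-d}.
\end{equation}

\emph{Step 2: rescaling.} The functions
\[
(\tilde a,\tilde m,\tilde F,\tilde H)(t,x)=(\eps^{-2}a,\eps^{-3}m,\eps^{-4}F,\eps^{-3}H)(t/\eps^2,x/\eps)
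\]
solve \eqref{sys}, and \eqref{decay} is unchanged. By \eqref{unif} and \eqref{L2},
\[
\|\tilde a\|_{L^2_tL^\infty}\lesssim1,\qquad\int_0^\tau\|\tilde a\|_2^2\,dt\le C_\tau .
\]
In \eqref{FH}, apart from $-\Pi(a)I-m_*\otimes m_*$, the terms of $F$ are
$O\big(|U-U_*|(|U|+|U_*|)+|a||U|^2\big)$. So \eqref{unif} also gives
\begin{gather*}
\tilde F=-\tilde\Pi I-S\,e_2\otimes e_2+\mathcal R,\qquad
\|\mathcal R\|_{L^1_tL^\infty}+\|\tilde H\|_{L^1_tL^\infty}\lesssim\eps^{1/4},\\
S=\eps^{-2}e^{-2\bar\mu N^2t/\eps^2}\chi^2\cos^2(Nx_1/\eps).
\end{gather*}
Here $c_1\tilde a^2\le\varsigma\tilde\Pi\le4c_1\tilde a^2$ by \eqref{sign}.

\emph{Step 3: the identity.} Apply \eqref{Z} to the rescaled solution. Every spatial
derivative of $\zeta$ is bounded in $L^\infty_tL^1$, with a bound depending on
$\ell$. So $Z(t)\to0$ as $t\to\infty$, by \eqref{decay}. Pointwise,
\[
\varsigma\big(\tilde\Pi\psi-\beta\tilde a\Delta\psi\big)\ge-\frac{\beta^2}{4c_1}\frac{|\Delta\psi|^2}\psi .
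\]
Integrating \eqref{Z} over $\R_+$ and using \eqref{fisher}, we find
\begin{multline*}
\varsigma Z(0)+\varsigma\iint S\,\partial_2^2\zeta\le C_\theta\|\nabla h\|_2^2\\
+\iint\big(4c_1\tilde a^2\psi_\ell+\beta|\tilde a||\Delta\psi_\ell|\big)+C_\ell\,\eps^{1/4}.
\end{multline*}
We have $\|\psi_\ell\|_\infty\lesssim\ell^{-d/2}$, $\|\psi_\ell\|_1\lesssim1$ and
$\|\Delta\psi_\ell\|_1\lesssim(\ell+t)^{-1}$. Split the first term of the last
integral at $t=\tau$, and use $\|\tilde a\|_\infty\le K/t$ for $t\ge\tau$. Apply the
Cauchy--Schwarz inequality in $t$ to the second term. The integral is then at most
\[
C_\tau\ell^{-d/2}+C\tau^{-1}+C\ell^{-1/2}.
\]
The solenoidal part of $m_0$ does not contribute to $Z(0)$, so
\[
Z(0)=-\int\big(\varphi+(\theta+\bar\nu)b\big)\big(h^2-e^{\ell\Delta}h^2\big).
\]
As $\eps\to0$, the Riemann--Lebesgue lemma gives
$\iint S\,\partial_2^2\zeta\to(4\bar\mu N^2)^{-1}\int\chi^2\partial_2^2\zeta(0)$.
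If $d\ge3$, then $\partial_2^2\zeta(0)\to\partial_2^2\Delta^{-1}(h^2)$ uniformly as
$\ell\to\infty$. Letting $\eps\to0$, then $\ell\to\infty$, then $\tau\to\infty$,
we obtain \eqref{nec}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
For (ii), apply \eqref{nec} to $\pm(b,\varphi)$ with $\chi=0$, for $\theta=1$ and
$\theta=2$.

For (i), we give in each case a profile that violates \eqref{nec} with $\theta=1$.
Then, for any $K$ and all small $\eps$, no global smooth solution satisfies
\eqref{decay}. We always take $\varphi=0$. Note that if $\chi=0$ and $\hat b$ has
compact support, then for small $\eps$,
\[
\|(\nabla a_0,m_0)\|_{\BB^{p,q}}\lesssim\|b\|_{\dot B^{d/q-2}_{q,\infty}} .
\]

\emph{Case $d\le2$.} Take $b\ne0$ with $\hat b\in C_c^\infty(\R^d\setminus\{0\})$,
as small as we wish. In these dimensions there are radial $h_n\in C_c^\infty$ with
\begin{equation}\label{hn}
0\le h_n\le1,\qquad h_n\to1\ \text{pointwise},\qquad\|\nabla h_n\|_2\to0 .
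\end{equation}
Use $h=h_n+sg$ in \eqref{nec}, with $g\in C_c^\infty$, and let $n\to\infty$. As
$\int b=0$, we get $-2\varsigma s\int bg\le C_gs^2$ for all real $s$. So
$\int bg=0$ for every $g$, a contradiction.

\emph{Case $d\ge3$, $q\ge d$.} Let $\chi=0$. Take $\omega\in\cS$ with
$\omega\ge0$, $\omega\ne0$ and spectrum in $B(0,1/4)$. For $\alpha,s\in(0,1)$ put
\[
b=-\varsigma\alpha\,\omega\sum_{j=1}^J4^j\cos(4^jx_1),\qquad
h=\omega\Big(1+s\sum_{j=1}^J4^{-j}\cos(4^jx_1)\Big).
\]
Then $\|b\|_{\dot B^{d/q-2}_{q,\infty}}\lesssim\|b\|_{\dot B^{-1}_{d,\infty}}\lesssim\alpha$
uniformly in $J$. By orthogonality, $\|\nabla h\|_2^2\lesssim1+s^2J$. The spectrum
of $\omega^3$ lies in the unit ball, and $\pm4^j\pm4^k\pm4^l$ never vanishes. Hence
\[
-\varsigma\int bh^2=\alpha sJ\int\omega^3 .
\]
By density, \eqref{nec} applies to this $h$, and it gives
$\alpha sJ\le C(1+s^2J)$ with $C\ge1$ independent of $\alpha,s,J$. This is false for
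$s=\alpha/(2C)$ and large $J$, however small $\alpha$ is.

\emph{Case $d\ge3$, $p>d$.} Let $b=0$ and $N=2^{j_0+3}$, and let $h\ne0$ be radial.
For large $|x|$, the function $\partial_2^2\Delta^{-1}(h^2)$ is a positive multiple
of $|x|^{-d}(1-d\,x_2^2/|x|^2)$. So it takes both signs. By density there is
$\chi\in\cS$ with compactly supported $\hat\chi$ and
$\varsigma\int\chi^2\partial_2^2\Delta^{-1}(h^2)>0$. A large multiple of $\chi$
violates \eqref{nec}. The spectrum of $m_0$ lies within $O(\eps)$ of $\pm Ne_1$.
Therefore $\|m_0\|_{\BB^{p,q}}\lesssim\eps^{1-d/p}\to0$.
\end{proof}

\subsection{Perturbations of nonzero mass in the plane}

\begin{proof}[Proof of Theorem \ref{T4}(ii)]
Take $\delta$ as in \eqref{sign}. The constant $C_0$ below may depend on the
solution, but not on $h,\theta,\ell,T$. From $a(t)=a_0-\dv\int_0^tm\,ds$ we get
\[
\|a(t)\|_2^2\le\|a_0\|_2^2+2\sqrt t\,\|m\|_{L^2_{t,x}}\|\nabla a(t)\|_2 .
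\]
Hence
\begin{equation}\label{aT}
\int_0^T\|a\|_2^2\,dt\le C_0T\qquad\text{for all }T>0 .
\end{equation}
Since $U\in L^2_{t,x}$, there is also a sequence $T\to\infty$ along which
$\|U(T)\|_2^2\le1/T$. Along it, $\|a(T)\|_2\le C_0$.

Let $h$ be radial with $0\le h\le1$. Then $f=\Delta\zeta$ is radial and $|f|\le1$.
With $\bar f(x)=\int_0^1f(sx)\,s\,ds$ we have
\[
\nabla\zeta=\bar f\,x,\qquad\nabla^2\zeta=\bar f\,I+(f-2\bar f)\frac{x\otimes x}{|x|^2}.
\]
So $|\nabla\zeta|\le|x|$, $|\nabla^2\zeta|\lesssim1$ and
$|\nabla^3\zeta|\lesssim n(t)$, where $n(t)=\|\nabla\psi(t)\|_\infty$. The function
$n$ is nonincreasing. By the heat characterization of Besov norms and the
embedding $\dot H^1(\R^2)\subset\dot B^0_{\infty,2}$,
\[
\int_0^\infty n^2\,dt\lesssim\theta^{-1}\|h^2\|_{\dot B^0_{\infty,2}}^2\lesssim\theta^{-1}\|\nabla h\|_2^2 .
\]
By \eqref{aT} and the monotonicity of $n$, we have
$\int\|a\|_2^2n^2\,dt\le C_0\int n^2\,dt$. Since $F+\Pi(a)I=O(|U|^2)$ and
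$H=O(|a||U|)$, it follows that
\[
\iint\Big(|F+\Pi(a)I||\nabla^2\zeta|+|H||\nabla^3\zeta|\Big)+\int|m_0||\nabla\zeta(0)|
\le C_0\big(1+\theta^{-1/2}\|\nabla h\|_2\big).
\]

Now integrate \eqref{Z} over $(0,T)$ with $\ell=T^2$, and let $T\to\infty$ along the
sequence, keeping $h$ and $\theta$ fixed. By Plancherel's theorem,
$\|\nabla\zeta(T)\|_2^2=O(\log T)$ and $\|\Delta\zeta(T)\|_2^2=O(1/T)$. So
$Z(T)\to0$. The terms containing $\psi_\ell$ are $O(T/\ell)$, by \eqref{aT} and
$|a|\le\delta$. We obtain
\begin{multline}\label{2D}
\Big|\int_0^T\!\!\int\big(\Pi(a)\psi-\beta a\Delta\psi\big)-(\theta+\bar\nu)\int a_0h^2\Big|\\
\le C_0\big(1+\theta^{-1/2}\|\nabla h\|_2\big)+o(1).
\end{multline}

Take $h=h_n$ from \eqref{hn}, so that $\psi\to1$ pointwise. For $\theta=1$,
\eqref{2D}, \eqref{sign} and \eqref{fisher} bound $\iint a^2\psi$ uniformly in $n$.
By Fatou's lemma, $a\in L^2_{t,x}$. Now let $\theta$ be arbitrary. Since
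$\psi\le1$, \eqref{fisher} gives $\iint|a||\Delta\psi|\to0$ as $n\to\infty$. Thus
\eqref{2D} yields
\[
(\theta+\bar\nu)\Big|\int a_0\Big|\le C_0+4c_1\|a\|_{L^2_{t,x}}^2 .
\]
Letting $\theta\to\infty$ gives $\int a_0=0$.
\end{proof}

\section{Appendix: two $L^2$ estimates}

The first lemma adapts the energy argument of \cite{KT} to the kernels $K_j^z$.

\begin{lem}\label{LA}
Let $\|F\|_*=\sup_tt\|F(t)\|_\infty+\sup_{x,r}r^{-d}\iint_{Q(x,r)}|F|$. Then
\[
\Big\|\int_0^t\big(K_1^z(t,s)F(s)+K_2^z(t,s)H(s)\big)ds\Big\|_{L^2_{t,x}}^2
\lesssim\|F\|_*\|F\|_{L^1_{t,x}}+\|H\|_{L^2_{t,x}}^2 .
\]
\end{lem}

\begin{proof}
The term with $H$ is bounded by Plancherel's theorem, \eqref{ker} and Young's
inequality in time. For the other term, write
\[
\int_0^tK_1^z(t,s)F(s)\,ds=K_1^z(t,0)W(t)+E(t),\qquad W(t)=\int_0^{t/2}F(s)\,ds .
\]
By \eqref{kerdiff} for $s\le t/2$ and \eqref{ker} for $s\ge t/2$,
\[
|E(t)|\lesssim\int_0^t(s/t)^{1/2}(t-s)^{-1/2}\,\Theta_{t-s}*|F(s)|\,ds .
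\]
Splitting again at $s=t/2$ gives $\sqrt t\,\|E(t)\|_\infty\lesssim\|F\|_*$. Since
$\int_s^\infty s^{1/2}t^{-1}(t-s)^{-1/2}\,dt=\pi$, we also have
$\int t^{-1/2}\|E(t)\|_1\,dt\lesssim\|F\|_{L^1_{t,x}}$. The product of these two
bounds controls $\|E\|_{L^2_{t,x}}^2$.

By \eqref{ker}, $\|K_1^z(t,0)W(t)\|_2\lesssim\|\nabla w(t)\|_2$, where
$w(t)=e^{ct\Delta}W(t)$. This function satisfies $\|w(t)\|_\infty\lesssim\|F\|_*$,
$\|w(t)\|_1\le\|F\|_{L^1_{t,x}}$, and
\[
\partial_tw-c\Delta w=\tfrac12e^{ct\Delta}F(t/2).
\]
The energy identity gives, for every $t_1>0$,
\begin{align*}
2c\int_{t_1}^\infty\|\nabla w\|_2^2\,dt
&\le\|w(t_1)\|_2^2+\int_{t_1}^\infty\|w(t)\|_\infty\|F(t/2)\|_1\,dt\\
&\lesssim\|F\|_*\|F\|_{L^1_{t,x}} .
\end{align*}
Let $t_1\to0$.
\end{proof}

The second lemma is a consequence of the classical dissipation of Fisher
information along the heat flow \cite{McK}.

\begin{lem}\label{LB}
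Let $h\in C_c^\infty$ be real and nonzero, and let $\psi=e^{t\Delta}(h^2)$. Then
\[
\int_0^\infty\!\!\int\frac{|\Delta\psi|^2}\psi\le C_d\|\nabla h\|_2^2 .
\]
\end{lem}

\begin{proof}
Let $g=\log\psi$. For $t>0$, the function $\psi$ has Gaussian decay and the
derivatives of $g$ grow at most polynomially. This justifies the integrations by
parts below. From $\partial_tg=\Delta g+|\nabla g|^2$ one gets
\[
\frac d{dt}\int\psi|\nabla g|^2=-2\int\psi|\nabla^2g|^2 .
\]
By the Cauchy--Schwarz inequality,
$|\nabla\psi|^2=|e^{t\Delta}(2h\nabla h)|^2\le4\psi\,e^{t\Delta}|\nabla h|^2$. So
$\int\psi|\nabla g|^2\le4\|\nabla h\|_2^2$ for all $t>0$, and hence
$\iint\psi|\nabla^2g|^2\le2\|\nabla h\|_2^2$. Next,
\[
\int\psi|\nabla g|^4=\int|\nabla g|^2\,\nabla g\cdot\nabla\psi
=-\int\psi\big(|\nabla g|^2\Delta g+2\nabla^2g(\nabla g,\nabla g)\big).
\]
By the Cauchy--Schwarz inequality again,
$\int\psi|\nabla g|^4\le(\sqrt d+2)^2\int\psi|\nabla^2g|^2$. The claim follows from
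$\Delta\psi=\psi(\Delta g+|\nabla g|^2)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} S. Angenent, Nonlinear analytic semiflows, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 115 (1990), 91--107.
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier Analysis and Nonlinear Partial Differential Equations}, Springer, 2011.
\bibitem{BP} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 185--212.
\bibitem{BoP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, \emph{J. Funct. Anal.} 255 (2008), 2233--2247.
\bibitem{CDX} F. Charve, R. Danchin and J. Xu, Gevrey analyticity and decay for the compressible Navier--Stokes system with capillarity, \emph{Indiana Univ. Math. J.} 70 (2021), 1903--1944.
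\bibitem{CK} N. Chikami and T. Kobayashi, Global well-posedness and time-decay estimates of the compressible Navier--Stokes--Korteweg system in critical Besov spaces, \emph{J. Math. Fluid Mech.} 21 (2019), Art. 31.
\bibitem{DD} R. Danchin and B. Desjardins, Existence of solutions for compressible fluid models of Korteweg type, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 97--133.
\bibitem{DS} J. E. Dunn and J. Serrin, On the thermomechanics of interstitial working, \emph{Arch. Ration. Mech. Anal.} 88 (1985), 95--133.
\bibitem{Fu} H. Fujita, On the blowing up of solutions of the Cauchy problem for $u_t=\Delta u+u^{1+\alpha}$, \emph{J. Fac. Sci. Univ. Tokyo Sect. I} 13 (1966), 109--124.
\bibitem{GHMZ} Y. Gu, X. Huang, W. Meng and H. Zhou, Global-in-time strong solutions for the 2D and 3D generalized compressible Navier--Stokes--Korteweg system with arbitrarily large initial data, arXiv:2603.11762.
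\bibitem{HMV} K. Hansson, V. G. Maz'ya and I. E. Verbitsky, Criteria of solvability for multidimensional Riccati equations, \emph{Ark. Mat.} 37 (1999), 87--120.
\bibitem{Ha} B. Haspot, Strong solution for Korteweg system in $bmo^{-1}(\R^N)$ with initial density in $L^\infty$, arXiv:1901.03139.
\bibitem{HL} H. Hattori and D. Li, Global solutions of a high-dimensional system for Korteweg materials, \emph{J. Math. Anal. Appl.} 198 (1996), 84--97.
\bibitem{KM} T. Kobayashi and M. Murata, The global well-posedness of the compressible fluid model of Korteweg type for the critical case, \emph{Differential Integral Equations} 34 (2021), 245--264.
\bibitem{KN} T. Kobayashi and R. Nakasato, Analyticity and asymptotic behavior of solutions to the compressible Navier--Stokes--Korteweg equations with the zero sound speed in scaling critical spaces, arXiv:2506.01573.
\bibitem{KTs} T. Kobayashi and K. Tsuda, Global existence and time decay estimate of solutions to the compressible Navier--Stokes--Korteweg system under critical condition, \emph{Asymptot. Anal.} 121 (2021), 195--217.
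\bibitem{KL} H. Koch and T. Lamm, Geometric flows with rough initial data, \emph{Asian J. Math.} 16 (2012), 209--235.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, \emph{Adv. Math.} 157 (2001), 22--35.
\bibitem{LR} P. G. Lemari\'e-Rieusset, Sobolev multipliers, maximal functions and parabolic equations with a quadratic nonlinearity, \emph{J. Funct. Anal.} 274 (2018), 659--694.
\bibitem{MV1} V. G. Maz'ya and I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, \emph{Ark. Mat.} 33 (1995), 81--115.
\bibitem{MV2} V. G. Maz'ya and I. E. Verbitsky, The Schr\"odinger operator on the energy space: boundedness and compactness criteria, \emph{Acta Math.} 188 (2002), 263--302.
\bibitem{McK} H. P. McKean, Speed of approach to equilibrium for Kac's caricature of a Maxwellian gas, \emph{Arch. Ration. Mech. Anal.} 21 (1966), 343--367.
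\bibitem{RRT} J. L. Rubio de Francia, F. J. Ruiz and J. L. Torrea, Calder\'on--Zygmund theory for operator-valued kernels, \emph{Adv. Math.} 62 (1986), 7--48.
\bibitem{SX} Z. Song and J. Xu, Global existence and analyticity of $L^p$ solutions to the compressible fluid model of Korteweg type, arXiv:2203.02256.
\bibitem{SX2} Z. Song and J. Xu, Decay of higher order derivatives for $L^p$ solutions to the compressible fluid model of Korteweg type, arXiv:2203.08358.
\bibitem{St} E. M. Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Zh} S. Zhang, A class of global large solutions to the compressible Navier--Stokes--Korteweg system in critical Besov spaces, \emph{J. Evol. Equ.} 20 (2020), 1531--1561.
\end{thebibliography}
\end{document}
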